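\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\rP}{{\rm P}}
\newcommand{\rE}{{\rm E}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[G-regularity for general branching]{Capacity estimates and G-regularity for super-Brownian motion with general branching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Delmas and Dhersin proved that, for quadratic branching, the rate at which the graph of super-Brownian motion hits a Borel subset of $(0,\infty)\times\R^d$ is comparable to a capacity. We find all the convex nonlinearities $\psi$ for which the corresponding estimate holds: it is necessary and sufficient that $\psi(\lambda)/\lambda^q$ be nondecreasing for some $q>1$. The constants do not depend on $d$. For $(1+\beta)$-stable branching, the lower constant is optimal and the upper constant has the optimal order as $\beta\to0$. The same growth condition, imposed only at infinity, is necessary and sufficient for G-regularity to be equivalent to infinite capacity. We deduce a criterion for boundary blow-up of solutions of $\partial_tu+\frac12\Delta u=\psi(u)$ in an arbitrary open set, a Wiener test for every power $q>1$, and a Kolmogorov test for stable branching.
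\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine the branching mechanisms for which the hitting probabilities of the graph of super-Brownian motion, and the G-regular points of Dynkin \cite{dy93}, are described by the associated capacity. Recall that $(0,0)$ is G-regular for a set $Q$ when the graph of the process started from $\delta_0$ at time $0$ a.s.\ meets $Q^c$ at arbitrarily small times.

Let $d\geq1$, $E=(0,\infty)\times\R^d$ and $E_T=(0,T)\times\R^d$. The heat kernel is $p(t,x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ on $E$ and $0$ elsewhere. We set $m(dt,dx)=p(t,x)\,dt\,dx$. Throughout, $\psi:[0,\infty)\to[0,\infty)$ is convex, $\psi(0)=0$, and $\psi(\lambda)/\lambda\to\infty$ as $\lambda\to\infty$. For a finite measure $\nu$ on $E$, of total mass $|\nu|$, let
\[
h_\nu(s,y)=\int_E\frac{p(t-s,x-y)}{p(t,x)}\,\nu(dt,dx),\qquad I(\nu)=\int_E\psi(h_\nu)\,dm .
\]
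The capacity of a Borel set $A\subset E$ is
\[
\capa_\psi(A)=\sup\big\{|\nu|-I(\nu);\ \nu(E\setminus A)=0\big\}.
\]
For $\beta>0$ we also use the homogeneous version
\[
\capa_{(\beta)}(A)=\Big[\inf\Big\{\int_Eh_\nu^{1+\beta}\,dm;\ \nu(A)=|\nu|=1\Big\}\Big]^{-1}.
\]
If $\psi(\lambda)=\lambda^{1+\beta}$ and $r=1+1/\beta$, optimizing over the total mass gives
\begin{equation}\label{eq:hom}
r^r\capa_\psi(A)=\big(\capa_{(\beta)}(A)/\beta\big)^{1/\beta}.
\end{equation}

Our starting point is the theorem of Delmas and Dhersin \cite{dd}. It concerns $\psi(\lambda)=2\lambda^2$, and states that the graph $\cg^*$ of the Brownian snake satisfies, under the excursion measure,
\begin{equation}\label{eq:dd}
\tfrac14\capa_{(1)}(A)\leq\N_{0,0}[\cg^*\cap A\neq\emptyset]\leq C(d)\capa_{(1)}(A).
\end{equation}
It followed the Wiener and Kolmogorov tests of Dhersin and Le~Gall \cite{dlg97,dlg98}. The elliptic Wiener test was extended to all powers by Labutin \cite{lab}. For the parabolic equation with a general power, the polar sets are known from Baras and Pierre \cite{bp} and Dynkin \cite{dy92}, and Marcus and V\'eron \cite{mv} studied two-sided estimates for sets contained in one time slice. For arbitrary bounded space-time domains, Nguyen and V\'eron \cite{nv} gave a necessary condition and a different sufficient condition for boundary blow-up, and a sufficient condition when $\psi(\lambda)=e^\lambda-1$. For branching random walks, hitting probabilities are compared with a Riesz capacity in \cite{ass} under moment assumptions, and the analogous question for stable offspring laws is raised in \cite{aur}. We do not treat the discrete model.

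We now define the quantity to be estimated, in a way that makes sense for every $\psi$. Let $L=\partial_t+\frac12\Delta$ and $Gw(s,y)=\iint p(t-s,x-y)w(t,x)\,dt\,dx$. For an open set $O$, let $C_+(O)$ be the set of nonnegative smooth functions with compact support in $O$. For $\theta\in C_+(\R^{1+d})$, let $v_\theta$ be the unique nonnegative solution of
\[
v+G\psi(v)=G\theta .
\]
It is the bounded classical solution of $Lv=\psi(v)-\theta$ which vanishes for large times. For open, compact and Borel subsets $O$, $K$ and $A$ of $E$, we set in turn
\[
u(O)=\sup_{\theta\in C_+(O)}v_\theta(0,0),\qquad u(K)=\inf_{O\supset K}u(O),\qquad u(A)=\sup_{K\subset A}u(K).
\]
These definitions are consistent.

Suppose that $\psi$ is a critical or subcritical branching mechanism, and let $X$ be the c\`adl\`ag $\psi$-super-Brownian motion started from $\delta_0$. Its graph $\cg$ is the closure in $E$ of $\bigcup_{t>0}\{t\}\times\supp X_t$. By right continuity, $\cg$ is the support in $E$ of the measure $dt\,X_t(dx)$, whose Laplace functional at $\theta$ is $e^{-v_\theta(0,0)}$ (see \cite{dy93} or \cite[Chapter II]{lg99}). Hence
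\[
\PP[\cg\cap A\neq\emptyset]=1-e^{-u(A)}
\]
holds for open sets. It holds for compact sets because $\cg$ is closed, and for Borel sets by Choquet's theorem. In particular, $u(A)$ is the middle term of \eqref{eq:dd} when $\psi(\lambda)=2\lambda^2$. For any $\psi$, we say that $(0,0)$ is G-regular for $A^c$ if $u(A\cap E_T)=\infty$ for all $T>0$.

Writing $\psi'$ for the right derivative, we consider the following conditions.
\begin{itemize}
\item[(H)] For some $q>1$, $\lambda\psi'(\lambda)\geq q\psi(\lambda)$ for all $\lambda>0$. Equivalently, $\psi(\lambda)/\lambda^q$ is nondecreasing.
\item[(H$_\infty$)] For some $q>1$, $\lambda\psi'(\lambda)\geq q\psi(\lambda)$ for all large $\lambda$.
\end{itemize}
The exponent conjugate to $q$ is always denoted by $r=q/(q-1)$. No upper bound on the growth of $\psi$ is imposed.

\begin{theorem}\label{th:main}
If {\rm(H)} holds, then for every $d\geq1$ and every Borel set $A\subset E$,
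\[
\capa_\psi(A)\leq u(A)\leq(8r^2-2r)^r\capa_\psi(A).
\]
If {\rm(H)} fails, the first inequality remains true, but in no dimension is there a constant $C$ such that $u\leq C\capa_\psi$.
\end{theorem}

For powers we can be more precise.

\begin{theorem}\label{th:stable}
There is an absolute constant $C_0$ such that, for $\psi(\lambda)=\lambda^{1+\beta}$ with any $\beta>0$, every $d\geq1$ and every Borel set $A\subset E$,
\[
\capa_{(\beta)}(A)\leq\beta\,u(A)^\beta\leq C_0^{1+\beta}\capa_{(\beta)}(A).
\]
The first inequality is an equality for $A=\{T\}\times\R^d$.
\end{theorem}

Thus the single constant $C_0^2$ serves for all stable branching mechanisms ($0<\beta\leq1$) in all dimensions. In the setting of \eqref{eq:dd} we have $\capa_\psi=\capa_{(1)}/8$, and $u$ is half of its value for $\lambda^2$. So the two theorems give, for every $d$,
\[
\tfrac12\capa_{(1)}(A)\leq\N_{0,0}[\cg^*\cap A\neq\emptyset]\leq98\capa_{(1)}(A),
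\]
and $\frac12$ is optimal. We do not know the best numerical value of the upper constant.

\begin{theorem}\label{th:reg}
Let $d\geq1$. The equivalence
\[
(0,0)\text{ is G-regular for }A^c\iff\capa_\psi(A)=\infty
\]
holds for all Borel sets $A\subset E$ if and only if $\psi$ satisfies {\rm(H$_\infty$)}.
\end{theorem}

The next corollary applies for instance to $\lambda^q$ for every $q>1$, and to $e^\lambda-1$.

\begin{corollary}\label{cor:pde}
Assume {\rm(H$_\infty$)} and let $Q\subset\R^{1+d}$ be open. There is a nonnegative solution $U$ of $LU=\psi(U)$ in $Q$ such that, for every $z_0\in\partial Q$, the following are equivalent:
\begin{enumerate}
\item $\capa_\psi((Q^c-z_0)\cap E)=\infty$;
\item $U(z)\to\infty$ as $z\to z_0$ in $Q$;
\item some nonnegative solution $w$ in $Q$ satisfies (with $\inf\emptyset=\infty$)
\[
\lim_{\delta\to0}\ \inf\{w(z);\ z\in Q\cap(z_0+E),\ |z-z_0|<\delta\}=\infty .
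\]
\end{enumerate}
\end{corollary}

After reversing time and rescaling space, this gives a necessary and sufficient condition for the existence of the large solutions studied in \cite{nv}.

The upper bound in \cite{dd} rests on $L^2$ estimates for second derivatives, obtained from Hermite expansions. We replace them by a majorization inequality for gradients, proved in section 2. Section 3 contains the upper bounds; the one in Theorem \ref{th:stable} needs a separate argument, based on reverse hypercontractivity. The lower bounds, which are easier, are in section 4. In section 5 we show that the growth conditions are necessary and finish the proofs of the above statements. Finally, in section 6 we turn $\capa_\psi$, for powers, into a Wiener integral of the usual parabolic Sobolev capacity, and we deduce Kolmogorov's test for stable branching.

\section{Weighted potentials and a gradient inequality}

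We write $g(\lambda)=\psi(\lambda)/\lambda$, with $g(0)=0$; this function is nondecreasing. The conjugate $\psi^*(y)=\sup_{\lambda\geq0}(\lambda y-\psi(\lambda))$ is finite, convex and nondecreasing on $[0,\infty)$, and $\psi^*(0)=0$. For $f\geq0$ we set $J(f)=\int\psi^*(f)\,dm$.

For $z=(t,x)\in E$, let $(Z_s,0\leq s<t)$ be under $\rP^z$ the graph of the Brownian bridge from $(0,0)$ to $z$, run backwards from $z$. It is killed at time $t$, and all functions vanish at the cemetery. This is a homogeneous Markov process. If $N$ is a standard Gaussian vector, its semigroup is
\begin{equation}\label{eq:S}
S_sf(t,x)=\rE f\Big(t-s,\ (1-s/t)x+\sqrt{s(1-s/t)}\,N\Big),\qquad s<t,
\end{equation}
and $S_sf(t,x)=0$ for $s\geq t$. It is a contraction on $L^\infty$ and on $L^1(m)$. Its potential operator is the operator of \cite{dd},
\[
\Lambda f=\int_0^\infty S_sf\,ds=p^{-1}[p*(pf)].
\]
Fubini's theorem gives
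\begin{equation}\label{eq:dual}
\int\Lambda f\,d\nu=\int fh_\nu\,dm,\qquad\int w\,\Lambda f\,dm=\int f\,Gw\,dm .
\end{equation}
By Young's inequality, for $f\geq0$,
\begin{equation}\label{eq:young}
\int\Lambda f\,d\nu\leq J(f)+I(\nu).
\end{equation}
In particular $\capa_\psi(A)\leq J(f)$ whenever $\Lambda f\geq1$ on $A$. The converse is the usual duality for capacities (compare \cite{mey}).

\begin{lemma}\label{lem:dual}
If $K\subset E$ is compact and $c>\capa_\psi(K)$, there is $f\in C_+(E)$ such that $\Lambda f>1$ on $K$ and $J(f)<c$.
\end{lemma}

\begin{proof}
Otherwise the open convex set $\{(F,a);F>1,\ a<c\}$ of $C(K)\times\R$ is disjoint from the convex set $\{(\Lambda f|_K,a);f\in C_+(E),\ a\geq J(f)\}$. The Hahn--Banach theorem gives a finite measure $\nu\geq0$ on $K$ and $\alpha\geq0$, not both zero, such that
\[
\int\Lambda f\,d\nu-\alpha J(f)\leq|\nu|-\alpha c,\qquad f\in C_+(E).
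\]
Taking large multiples of a function which is positive on $K$, we see that $\alpha\neq0$. So we may assume $\alpha=1$, and then $\int(fh_\nu-\psi^*(f))\,dm\leq|\nu|-c$. Since $h_\nu\in L^1(m)$, this extends by dominated convergence to bounded Borel $f\geq0$ with compact support. Take $f=\psi'(h_\nu)\ind_B$, where $B$ is relatively compact in $E$ and $h_\nu$ is bounded on $B$. The integrand is then $\psi(h_\nu)\ind_B$. Letting $B$ increase, we get $|\nu|-I(\nu)\geq c$, a contradiction.
\end{proof}

For a bounded Borel function $V\geq0$, let $\eta_V(z)=\rE^z\exp(-\int_0^\infty V(Z_s)\,ds)$. By the Markov property,
\begin{equation}\label{eq:FK}
1-\eta_V=\Lambda(V\eta_V).
\end{equation}

\begin{lemma}\label{lem:id}
Let $\theta\in C_+(E)$ and $v=v_\theta$. If $k$ is a bounded Borel function and $\eta=1-\Lambda k$, then
\begin{equation}\label{eq:id}
v(0,0)=\int\eta\,\theta\,dm+\int\big(kv-\eta\,\psi(v)\big)\,dm .
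\end{equation}
In particular, for bounded $V\geq0$,
\begin{equation}\label{eq:idV}
v(0,0)=\int\eta_V\,\theta\,dm+\int\eta_V\big(Vv-\psi(v)\big)\,dm .
\end{equation}
\end{lemma}

\begin{proof}
The function $w=\theta-\psi(v)$ is bounded and vanishes for large times, and $v=Gw$. Hence $v(0,0)=\int w\,dm=\int\eta w\,dm+\int w\,\Lambda k\,dm$. Now apply \eqref{eq:dual}, and then \eqref{eq:FK}.
\end{proof}

In the rest of this section, $f\geq0$ is Lipschitz with compact support in $E$, and
\[
\varphi=\Lambda f,\qquad\Gamma=\tfrac12|\nabla\varphi|^2,
\]
the gradient being taken in space. The function $\varphi$ is bounded, of class $C^{1,2}$, and vanishes for small times. With $H=\partial_t-\frac12\Delta$, we have $H(p\varphi)=pf$. In the next lemma, (i) is a dimension-free form of an inequality of Hedberg's type (see \cite[Chapter 3]{ah}), and (iii) is the classical energy bound for truncations.

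\begin{lemma}\label{lem:grad}
{\rm(i)} $\Gamma\leq\|f\|_\infty\,\varphi$.

{\rm(ii)} If $\chi\in C^2([0,\infty))$ and $\chi(0)=0$, then $\chi(\varphi)=\Lambda\big(\chi'(\varphi)f-\chi''(\varphi)\Gamma\big)$.

{\rm(iii)} $\int_{\{\varphi<1\}}\Gamma\,dm\leq\int f\,dm$.
\end{lemma}

\begin{proof}
(i) Fix $(t,x)$ and a unit vector $e$. Let $f_s$ be the random variable under the expectation in \eqref{eq:S}, and let $Y=(N\cdot e)_+$. Differentiating the Gaussian density, we get
\[
\partial_e\varphi(t,x)=\int_0^t\sqrt{\frac{1-s/t}{s}}\;\rE[f_s\,N\cdot e]\,ds\leq\int_0^t\rE\big[f_sY/\sqrt s\,\big]\,ds .
\]
For $a>0$ we have $f_sY/\sqrt s\leq af_s+\|f\|_\infty(Y/\sqrt s-a)_+$ and $\int_0^\infty(Y/\sqrt s-a)_+\,ds=Y^2/a$. Since $\rE Y^2=1/2$, it follows that $\partial_e\varphi\leq a\varphi+\|f\|_\infty/(2a)$. Optimize over $a$ and $e$.

(ii) We have $p^{-1}H(p\varphi)=\partial_t\varphi-\frac12\Delta\varphi+t^{-1}x\cdot\nabla\varphi$. So the chain rule gives $H(p\chi(\varphi))=p(\chi'(\varphi)f-\chi''(\varphi)\Gamma)$. This function and $p\chi(\varphi)$ are both bounded and vanish for small times. Uniqueness for the heat equation gives the claim.

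(iii) Take $\chi$ concave and nondecreasing with $\chi'(0)=1$, and integrate (ii) against $p(T,x)\,dx$. As $\int p(T,x)\Lambda k(T,x)\,dx=\int_{E_T}k\,dm$, we obtain
\[
\int_{E_T}-\chi''(\varphi)\Gamma\,dm\leq\int p(T,x)\chi(\varphi(T,x))\,dx\leq\int p(T,x)\varphi(T,x)\,dx\leq\int f\,dm .
\]
Let $-\chi''$ increase to $\ind_{[0,1)}$, and let $T\to\infty$.
\end{proof}

\begin{proposition}\label{prop:maj}
For every convex $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$,
\[
\int_{\{\varphi<1\}}\Phi(\Gamma/2)\,dm\leq\int\Phi(f)\,dm .
\]
\end{proposition}

\begin{proof}
Such a $\Phi$ is a positive mixture of the functions $(\,\cdot-\lambda)_+$, $\lambda\geq0$, so it is enough to treat these. Write $f=f_1+f_2$ with $f_1=f\wedge\lambda$ and $f_2=(f-\lambda)_+$, and define $\varphi_i$, $\Gamma_i$ accordingly. On $\{\varphi<1\}$ we have $\varphi_1<1$ and $\varphi_2<1$. There, Lemma \ref{lem:grad}(i) gives $\Gamma/2\leq\Gamma_1+\Gamma_2\leq\lambda+\Gamma_2$. By Lemma \ref{lem:grad}(iii),
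\[
\int_{\{\varphi<1\}}(\Gamma/2-\lambda)_+\,dm\leq\int_{\{\varphi_2<1\}}\Gamma_2\,dm\leq\int(f-\lambda)_+\,dm.\qedhere
\]
\end{proof}

\section{Upper bounds for hitting probabilities}

In this section we fix $f\in C_+(E)$ and $\theta\in C_+(\{\Lambda f>1\})$, and we write $v=v_\theta$. By Lemma \ref{lem:dual} and the definition of $u$, a bound $v(0,0)\leq CJ(f)$ for all such $f$ and $\theta$ implies $u\leq C\capa_\psi$ on compact sets, and then on Borel sets.

\subsection{The general case}

Assume (H). Then $\psi(c\lambda)\leq c^q\psi(\lambda)$ for $0\leq c\leq1$. Substituting $c^{r-1}\lambda$ for $\lambda$ in the definition of $\psi^*$, we also get $\psi^*(cy)\leq c^r\psi^*(y)$ for $c\geq1$.

As in \cite{bp,dd}, we test the equation against a power of $a=(1-\varphi)_+$. Let $\eta=a^{2r}$. By Lemma \ref{lem:grad}(ii), $\eta=1-\Lambda k$ with
\[
0\leq k\leq a^{2r-2}F,\qquad F=\big(2rf+2r(2r-1)\Gamma\big)\ind_{\{\varphi<1\}} .
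\]
Since $(2r-2)q=2r$, we have
\[
kv-\eta\,\psi(v)\leq F\,a^{2r-2}v-\psi(a^{2r-2}v)\leq\psi^*(F).
\]
Moreover $\eta\theta=0$, so \eqref{eq:id} gives $v(0,0)\leq J(F)$. On $\{\varphi<1\}$, the function $F/(8r^2-2r)$ is a convex combination of $f$ and $\Gamma/2$. Convexity and Proposition \ref{prop:maj} with $\Phi=\psi^*$ yield $J(F)\leq(8r^2-2r)^rJ(f)$. Therefore
\begin{equation}\label{eq:upper}
u(A)\leq(8r^2-2r)^r\capa_\psi(A).
\end{equation}

\subsection{The case of powers}

Let $\psi(\lambda)=\lambda^q$ with $q=1+\beta$, so that $\psi^*(y)$ is a multiple of $y^r$. We prove that, with $C_0$ absolute,
\begin{equation}\label{eq:upperq}
u(A)\leq(C_0r)^r\capa_\psi(A).
\end{equation}
For $r\leq2$ this follows from \eqref{eq:upper}, so we assume $r\geq2$. We shall apply \eqref{eq:idV} with a potential $V$ which grows along a sequence of sets shrinking towards $\{\Lambda f>1\}$.

For a random variable $Y\geq0$ and $a\neq0$, let $\|Y\|_a=(\rE Y^a)^{1/a}$. For $a<0$ this quantity is superadditive, for sums and for integrals (reverse Minkowski inequality). We use two further classical results.
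\begin{itemize}
\item[$\cdot$] Borell's inequality \cite{bor}. Let $N,N'$ be jointly Gaussian standard vectors with cross-covariance $\varrho\,{\rm Id}$. If $F\geq0$ is bounded, $b>0$, $0<a<1$ and $\varrho^2\leq(1-a)/(1+b)$, then $\|\rE[F(N')\mid N]\|_{-b}\geq\|F(N')\|_a$.
\item[$\cdot$] The maximal ergodic theorem \cite[VIII.7]{ds}. For a strongly measurable semigroup of contractions of both $L^1$ and $L^\infty$, the operator $F\mapsto\sup_{\sigma>0}\sigma^{-1}|\int_0^\sigma S_sF\,ds|$ is bounded on $L^{4/3}$ by an absolute constant.
\end{itemize}

For $j\geq0$, let $\delta_j=2^{-j-2}$ and $r_j=r(\frac12+\delta_j)\geq1$. We define
\[
F_j(s,z)=\big(S_s(f^{r_j})(z)\big)^{1/r_j},\quad W_j(z)=\int_0^\infty F_j(s,z)\,ds,\quad D_j=\{W_j>1-4\delta_j\}.
\]
Jensen's inequality gives $F_j\geq F_{j+1}\geq S_sf$, whence $D_j\supset D_{j+1}\supset\{\Lambda f>1\}$. Let
\[
M(z)=\sup_{\sigma>0}\frac1\sigma\int_0^\sigma F_0(s,z)\,ds .
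\]
This function is bounded, and $M^{r_0}$ is at most the maximal function of $f^{r_0}$. As $r/r_0=4/3$, there is an absolute constant $C_1$ such that
\begin{equation}\label{eq:max}
J(M)\leq C_1J(f).
\end{equation}

\begin{lemma}\label{lem:layer}
If $V\geq0$ is bounded and $V\geq36\,r\,\delta_j^{-5}M$ on $D_j$, then $\eta_V\leq3e^{-r/\delta_j}$ on $D_{j+1}$.
\end{lemma}

\begin{proof}
Fix $z=(t,x)\in D_{j+1}$ and work under $\rP^z$. Put $\delta=\delta_j$, $b=r/\delta^2$ and $\eps=\delta^3/4$. We first check that
\begin{equation}\label{eq:rev}
\|F_j(s'-s,Z_s)\|_{-b}\geq F_{j+1}(s',z)\qquad\text{for }0<s\leq\eps s' .
\end{equation}
If $s'\geq t$, the right side is zero. Otherwise the spatial parts of $Z_s$ and $Z_{s'}$ are jointly Gaussian, with squared correlation
\[
\frac{s(t-s')}{s'(t-s)}\leq\eps=\frac{r\delta/2}{2b}\leq\frac{r_j-r_{j+1}}{r_j+b}.
\]
Moreover $F_j(s'-s,Z_s)^{r_j}=\rE^z[f^{r_j}(Z_{s'})\mid Z_s]$. So \eqref{eq:rev} is Borell's inequality with exponents $r_{j+1}/r_j$ and $-b/r_j$.

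Since $W_{j+1}(z)>1-2\delta$, there is $\sigma\in(0,t)$ such that
\[
\int_0^\sigma F_{j+1}(s',z)\,ds'=\delta,\qquad\int_\sigma^\infty F_{j+1}(s',z)\,ds'>1-3\delta .
\]

The second integral keeps $Z$ in $D_j$ up to time $\eps\sigma$. Indeed, for $s\leq\eps\sigma$ let $Y_s=\int_\sigma^\infty F_j(s'-s,Z_s)\,ds'\leq W_j(Z_s)$. Each integrand is a concave function of a martingale in $s$, so $Y$ is a continuous supermartingale. By \eqref{eq:rev} and the reverse Minkowski inequality, $\|Y_{\eps\sigma}\|_{-b}\geq1-3\delta$. Doob's inequality for the submartingale $Y^{-b}$ gives
\[
\rP^z[Z_s\notin D_j\text{ for some }s\leq\eps\sigma]\leq\Big(\frac{1-4\delta}{1-3\delta}\Big)^b\leq e^{-b\delta}=e^{-r/\delta}.
\]

The first integral bounds $R=\int_0^{\eps\sigma}M(Z_s)\,ds$ from below. We have $M(Z_s)\geq\frac{\eps}{2s}\int_{s/\eps}^{2s/\eps}F_j(s'-s,Z_s)\,ds'$. Using \eqref{eq:rev} and the reverse Minkowski inequality again,
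\[
\|R\|_{-b}\geq\int_0^{\eps\sigma}\frac{\eps\,ds}{2s}\int_{s/\eps}^{2s/\eps}F_{j+1}(s',z)\,ds'\geq\frac{\eps\log2}{2}\int_0^\sigma F_{j+1}(s',z)\,ds'\geq\frac{\delta^4}{12}.
\]
By Markov's inequality, $\rP^z[R\leq\delta^4/36]\leq3^{-b}\leq e^{-r/\delta}$.

Outside these two events, $\int_0^\infty V(Z_s)\,ds\geq36r\delta^{-5}R\geq r/\delta$. The lemma follows.
\end{proof}

Fix $n\geq1$. Let $V=0$ outside $D_0$, $V=36r\delta_j^{-5}M$ on $D_j\setminus D_{j+1}$ for $j<n$, and $V=36r\delta_n^{-5}M$ on $D_n$. By Lemma \ref{lem:layer}, $\eta_V\leq3e^{-r/(2\delta_j)}$ on $D_j$ for $1\leq j\leq n$. Since $\eta_V\leq1$ and $y^5e^{-y/2}$ is bounded on $[0,\infty)$, there is an absolute constant $C_2$ such that $\eta_VV^r\leq(C_2rM)^r$ on $E$. As $\theta$ is supported in $D_n$, \eqref{eq:idV} and \eqref{eq:max} give
\[
v(0,0)\leq\int\eta_V\big(\theta+\psi^*(V)\big)\,dm\leq3e^{-r/(2\delta_n)}\int\theta\,dm+C_1(C_2r)^rJ(f).
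\]
Letting $n\to\infty$ proves \eqref{eq:upperq}.

\section{Lower bounds and proof of Theorem \ref{th:stable}}

The inequalities of this section are of a known type. For powers, compare the pointwise estimates of Grigor'yan and Verbitsky \cite{gv} and their parabolic versions \cite{mps}; for $q=2$, compare Le~Gall's potential theory of the snake \cite{lg94}. Here they follow quickly from Lemma \ref{lem:id}.

\begin{proposition}\label{prop:lower}
Let $\nu\neq0$ be a finite measure carried by a Borel set $A\subset E$. Then
\begin{equation}\label{eq:lower}
u(A)\geq|\nu|\,e^{-I(\nu)/|\nu|}\geq|\nu|-I(\nu).
\end{equation}
If $\psi(\lambda)=\lambda^q$, then moreover $u(A)\geq r^r(|\nu|-I(\nu))$.
\end{proposition}

\begin{proof}
By inner regularity of $\nu$, we may assume that $A$ is compact. We must bound $u(O)$ from below for each open $O\supset A$. Choose $\chi\in C_+(O)$ with $\chi\leq1$ and $\chi=1$ on $A$, and smooth probability densities $a_i$ with compact support in $(0,1/i)$. Set
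\[
\theta_i(s,y)=\chi(s,y)\int a_i(t-s)\frac{p(t-s,x-y)}{p(t,x)}\,\nu(dt,dx).
\]
Then $\theta_i\in C_+(O)$, and $G\theta_i\leq h_\nu$ by the Chapman--Kolmogorov equation. Also $\int\theta_i\,dm=\iint a_i(s)S_s\chi\,ds\,d\nu\to|\nu|$. It is therefore enough to prove the bounds for $u(O)$ when $\nu=\theta m$ with $\theta\in C_+(O)$. In that case $h_\nu=G\theta$.

Take $v=v_\theta$ and $V=g(v)$ in \eqref{eq:idV}. By Jensen's inequality,
\[
v(0,0)=\int\eta_V\,d\nu\geq|\nu|\exp\Big(-\frac1{|\nu|}\int\Lambda V\,d\nu\Big).
\]
Since $v\leq h_\nu$, we have $\int\Lambda V\,d\nu=\int g(v)h_\nu\,dm\leq I(\nu)$. This proves \eqref{eq:lower}.

If $\psi(\lambda)=\lambda^q$, take $v=v_{n\theta}$ and $V=\psi'(v)$, so that $Vv-\psi(v)=\psi^*(V)$. Let $\eta=\eta_{V/r}$ and $f=V\eta/r$. Then $\eta^r\leq\eta_V$ by Jensen's inequality, and $\Lambda f=1-\eta$ by \eqref{eq:FK}. From \eqref{eq:idV} and \eqref{eq:young},
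\[
u(O)\geq n\int\eta^r\,d\nu+r^rJ(f)\geq r^r(|\nu|-I(\nu))+|\nu|\inf_{y\geq0}(ny^r-r^ry).
\]
The infimum tends to $0$ as $n\to\infty$.
\end{proof}

The proof of \eqref{eq:lower} does not use that $g$ is unbounded. If $g$ is bounded, \eqref{eq:lower} applied to large Dirac masses gives $u(A)=\infty$ for every nonempty $A$. This is why that case was excluded.

\begin{proof}[Proof of Theorem \ref{th:stable}]
Proposition \ref{prop:lower} and \eqref{eq:upperq} give $r^r\capa_\psi\leq u\leq C_0^rr^r\capa_\psi$. We raise this to the power $\beta$ and use \eqref{eq:hom} and $r\beta=1+\beta$.

For $A=\{T\}\times\R^d$, the measure $\nu=\delta_T\otimes p(T,x)\,dx$ has $h_\nu=\ind_{E_T}$, so $\capa_{(\beta)}(A)\geq1/T$. Comparison with the solutions $(\beta(T'-t))^{-1/\beta}$, $T'<T$, gives $\beta u(A)^\beta\leq1/T$.
\end{proof}

\section{Necessity of the growth conditions and proof of Theorems \ref{th:main} and \ref{th:reg}}

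Let $\gamma(w)=g(e^w)$. When $\gamma$ is nearly constant on a long interval, a suitable moving hyperplane is hit much more often than its capacity predicts.

\begin{lemma}\label{lem:plane}
Let $\ell\geq1$ and $w_0\leq w_1-\ell$, and suppose that
\begin{equation}\label{eq:flat}
\gamma(w_1+\ell)<2\gamma(w_1-\ell).
\end{equation}
Define $b>0$ and $T$ by $b^2=\int_{w_0}^{w_1}\gamma(w)\,dw$ and $T=2(w_1-w_0)/b^2$. Then the set $A=\{(t,x);\ T\leq t\leq2T,\ x_1=b(T+t)/2\}$ satisfies
\[
\capa_\psi(A)\leq14\,e^{w_0},\qquad u(A)\geq c_0\,e^{w_0+\ell},
\]
where $c_0>0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\xi(t,x)=w_0+bx_1-b^2t/2$, so that $\xi=w_1$ on $A$, and let $h=\exp(\xi\wedge w_1)$. Along a Brownian path, $\xi$ is a linear Brownian motion with variance $b^2$ and drift $-b^2/2$. Started from $w'$, this process has mean occupation density
\begin{equation}\label{eq:occ}
w\mapsto2b^{-2}\min(1,e^{w'-w}).
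\end{equation}
For $w'=w_0$, this is the density of the image of $m$ under $\xi$. Splitting the integral at $w_0$ and $w_1$, we get for $0\leq a\leq\ell$
\begin{equation}\label{eq:en}
\int\psi(e^ah)\,dm\leq2b^{-2}e^{w_0+a}\big[b^2+(\ell+2)\gamma(w_1+\ell)\big]\leq14\,e^{w_0+a}.
\end{equation}
The last step uses $(\ell+2)\gamma(w_1+\ell)\leq6\ell\gamma(w_1-\ell)\leq6b^2$.

Let $f=g(h)$ and $(t,x)\in A$. Along the bridge from $(0,0)$ to $(t,x)$, the value of $\xi$ at time $s$ is Gaussian with mean $w_0+(w_1-w_0)s/t$. It exceeds its mean with probability $1/2$. Hence
\[
\Lambda f(t,x)\geq\frac12\int_0^t\gamma\big(w_0+(w_1-w_0)s/t\big)\,ds=\frac tT\geq1 .
\]
Since $g$ is nondecreasing, $\psi^*(g(h))\leq\psi(h)$. So \eqref{eq:young} and \eqref{eq:en} give $\capa_\psi(A)\leq14e^{w_0}$.

Now let $\nu$ be the measure $\frac b2e^{w_1+\ell}p(t,x)\,dt\,dx_2\cdots dx_d$ on $A$. By \eqref{eq:occ} we have $h_\nu\leq e^\ell h$, so $I(\nu)\leq14e^{w_0+\ell}$ by \eqref{eq:en}. On the other hand,
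\[
|\nu|=\frac b2\,e^{w_0+\ell}\int_T^{2T}\frac{e^{-b^2(t-T)^2/8t}}{\sqrt{2\pi t}}\,dt\geq\frac19\,e^{w_0+\ell}.
\]
Here we kept only the interval $[T,T+\sqrt T/b]$, which lies in $[T,2T]$ because $b^2T\geq2$. The bound on $u(A)$ now follows from \eqref{eq:lower}.
\end{proof}

We next relate \eqref{eq:flat} to the growth conditions. Let $n=e^{2\ell}$ and $q_\ell=(2n-1)/(2n-2)>1$. If $g(\lambda)\geq2g(\lambda/n)$, then by convexity
\[
\lambda\psi'(\lambda)\geq\frac{\psi(\lambda)-\psi(\lambda/n)}{1-1/n}\geq q_\ell\,\psi(\lambda).
\]
Thus $\lambda\psi'(\lambda)<q_\ell\psi(\lambda)$ implies \eqref{eq:flat} with $w_1=\log\lambda-\ell$. If (H) fails, then for every $\ell\geq1$ some $w_1$ satisfies \eqref{eq:flat}. If (H$_\infty$) fails, $w_1$ can be taken arbitrarily large.

\begin{proof}[Proof of Theorem \ref{th:main}]
The two inequalities are \eqref{eq:lower} and \eqref{eq:upper}. If (H) fails, Lemma \ref{lem:plane} with $w_0=w_1-\ell$ shows that a constant $C$ with $u\leq C\capa_\psi$ would satisfy $14C\geq c_0e^\ell$ for every $\ell\geq1$.
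\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reg}]
Since $\psi$ is superadditive, $\capa_\psi$ is countably subadditive. Taking $f=T^{-1}\ind_{E_T}$ in \eqref{eq:young}, we see that $\capa_\psi(E\setminus E_T)<\infty$. So $\capa_\psi(A)=\infty$ implies $u(A\cap E_T)\geq\capa_\psi(A\cap E_T)=\infty$ for all $T$, whatever $\psi$ is.

Suppose that the inequality in (H$_\infty$) holds for $\lambda\geq\lambda_0$. Then $\tilde\psi=(\psi-\psi(\lambda_0))_+$ satisfies (H), and $\tilde\psi\leq\psi\leq\tilde\psi+\psi(\lambda_0)$. Replacing $\psi$ by $\tilde\psi$ increases $u$, by the comparison principle. If $\nu$ is carried by $E_T$, then $h_\nu$ vanishes outside $E_T$, and $m(E_T)=T$. Hence \eqref{eq:upper} for $\tilde\psi$ gives
\begin{equation}\label{eq:local}
u(A\cap E_T)\leq(8r^2-2r)^r\big(\capa_\psi(A)+T\psi(\lambda_0)\big).
\end{equation}
So G-regularity implies infinite capacity.

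Suppose that (H$_\infty$) fails. For $j\geq1$ apply Lemma \ref{lem:plane} with $\ell=2j$, $w_0=-j$ and $w_1$ large. Since $\gamma\to\infty$, we have $T\to0$ as $w_1\to\infty$. We obtain sets $A_j\subset E_{1/j}$ with $\capa_\psi(A_j)\leq14e^{-j}$ and $u(A_j)\geq c_0e^j$. Their union $A$ has finite capacity, and yet $(0,0)$ is G-regular for $A^c$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pde}]
Under (H$_\infty$) we have $\psi(\lambda)\geq c\lambda^q$ for large $\lambda$. So, for $C$ large, the Keller--Osserman barrier
\[
\Xi(t,x)=C\big[(1-t)^{-1/(q-1)}+(1-|x|^2)^{-2/(q-1)}\big]
\]
satisfies $L\Xi\leq\psi(\Xi)$ in $(-1,1)\times B(0,1)$. There are similar barriers in all cylinders. Thus the nonnegative solutions in an open set are locally uniformly bounded, and by interior regularity their monotone limits are solutions.

For a closed set $F$ with open $1/n$-neighborhood $O_n$, let $U^F=\inf_n\sup_{\theta\in C_+(O_n)}v_\theta$. Each supremum is the limit of an increasing sequence, so $U^F$ is a solution outside $F$. We take $U=U^{Q^c}$. By translation we may assume $z_0=(0,0)$, and we put $A=Q^c\cap E$.

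If $K\subset A$ is compact, then $U\geq U^K$, and $U^K$ is continuous at $(0,0)$ with value $u(K)$. Hence $\liminf_{z\to(0,0)}U(z)\geq u(A)\geq\capa_\psi(A)$. So (1) implies (2). Clearly (2) implies (3).

Assume (3) and fix $a>0$. Choose $\delta<1/2$ such that $w\geq a+\Xi$ on $Q\cap((0,\delta)\times B(0,\delta))$. Let $0<s<\delta$ and $K=Q^c\cap([s,1]\times\bar B(0,1))$. Let $O\subset E$ be an open set containing $K$, and let $O'\supset K$ be open and relatively compact in $O$. The set $D=((s,1)\times B(0,1))\setminus\overline{O'}$ has compact closure in $Q$, so $w$ is bounded on it.

If $\chi\in C_+(O)$ and $\theta\geq\psi(\chi)-L\chi$, then $v_\theta\geq\chi$ by comparison. We can therefore choose $\theta\in C_+(O)$ such that $v_\theta\geq\max(a,\sup_Dw)$ on $\overline{O'}$. By superadditivity of $\psi$, the function $v_\theta+\Xi$ is a supersolution, and the maximum principle gives $w\leq v_\theta+\Xi$ in $D$. It follows that $v_\theta(s,\cdot)\geq a$ on $B(0,\delta)$.

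Let $\zeta:\R^d\to[0,1]$ be continuous, with $\zeta(0)=1$ and support in $B(0,\delta)$. We compare $v_\theta$, for $t\leq s$, with $a\,\rE\zeta(y+\sqrt{s-t}\,N)-(s-t)\psi(a)$, which is a subsolution once $\psi$ is extended by $0$ to negative values. This gives $v_\theta(0,0)\geq a\,\rE\zeta(\sqrt sN)-s\psi(a)$. As $O$ is arbitrary, the same bound holds for $u(K)$, and so for $u(A\cap E_2)$. Letting $s\to0$ and then $a\to\infty$, we get $u(A\cap E_2)=\infty$. Now \eqref{eq:local} gives (1).
\end{proof}

\section{Wiener's test and Kolmogorov's test}

In this section $\psi(\lambda)=\lambda^q$ with $q=1+\beta>1$. Constants, including those implied by $\asymp$, may now depend on $d$ and $q$.

For a compact set $K\subset\R^{1+d}$, the parabolic Sobolev capacity of \cite{bp,nv} is
\[
\Capa(K)=\inf\big\{\|\zeta\|_{W^{2,1}_r}^r;\ \zeta\in C_0^\infty(\R^{1+d}),\ \zeta\geq1\text{ near }K\big\},
\]
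where the norm is the sum of the $L^r$ norms of $\zeta$, $\partial_t\zeta$, $\nabla\zeta$ and $\nabla^2\zeta$. It is extended to Borel sets by inner regularity. Let $\Pi=(-\frac14,\frac14)\times B(0,\frac14)$. For $z=(t,x)\in E$ we set
\[
\rho(z)=\frac{t}{\sqrt{t+|x|^2}},\qquad\Theta_z(s,y)=\big(t+\rho(z)^2s,\ x+\rho(z)y\big),\qquad A_z=\Pi\cap\Theta_z^{-1}(A).
\]
Thus $A_z$ is the part of $A$ near $z$, seen at the scale on which $p$ is roughly constant.

\begin{theorem}\label{th:wiener}
For every Borel set $A\subset E$,
\[
u(A)\asymp\capa_\psi(A)\asymp\cw(A):=\int_E\rho(z)^{-2r}\Capa(A_z)\,p(z)\,dz .
\]
In particular, the conditions of Corollary \ref{cor:pde} hold if and only if $\cw((Q^c-z_0)\cap E)=\infty$.
\end{theorem}

We need the following Hardy inequality, which is proved in the appendix.

\begin{lemma}\label{lem:hardy}
For Borel $f\geq0$, $\int(\rho^{-2}\Lambda f)^r\,dm\leq C\int f^r\,dm$.
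\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:wiener}]
The first comparison is Theorem \ref{th:main}. For compact $K$, the function $z\mapsto\Capa(\Theta_z^{-1}K)$ is continuous. As $\Pi$ is open, $z\mapsto\Capa(A_z)$ is lower semicontinuous. It is the supremum of the directed family of lower semicontinuous functions $\Capa(K_z)$, $K\subset A$ compact. Hence $\cw(A)=\sup_K\cw(K)$. Since $\capa_\psi$ is also inner regular, we may assume that $A$ is compact.

Let $\Pi^*=(-\frac12,\frac12)\times B(0,\frac12)$, $\Pi_z=\Theta_z(\Pi)$ and $\Pi_z^*=\Theta_z(\Pi^*)$. Since $\rho(z)\leq\sqrt t$, we have $\rho\asymp\rho(z)$ on $\Pi_z^*$. Since $|\nabla\log p|\leq\rho^{-1}$ and $|\partial_t\log p|\leq C\rho^{-2}$, we also have $p\asymp p(z)$ there. The first fact implies that, uniformly in $z'\in E$,
\begin{equation}\label{eq:overlap}
\int_E\ind_{\Pi_z}(z')\,\frac{dz}{\rho(z)^{d+2}}\asymp\int_E\ind_{\Pi^*_z}(z')\,\frac{dz}{\rho(z)^{d+2}}\asymp1 .
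\end{equation}
Fix $\chi\in C_+(\Pi^*)$ equal to $1$ on $\Pi$.

Let $f\in C_+(E)$ be such that $\varphi=\Lambda f>1$ on $A$. The function $w=p(z)^{-1}(p\varphi)\circ\Theta_z$ is smooth on $\Pi^*$ and exceeds a positive constant on $A_z$. It satisfies $Hw=\rho(z)^2p(z)^{-1}(pf)\circ\Theta_z$. The interior $L^r$ estimate for the heat equation \cite[Chapter VII]{lie} gives
\[
\Capa(A_z)\leq C\|\chi w\|^r_{W^{2,1}_r}\leq C\int_{\Pi^*}(|Hw|^r+w^r)\leq\frac{C}{\rho(z)^{d+2}}\int_{\Pi_z^*}(\rho^{2r}f^r+\varphi^r).
\]
By \eqref{eq:overlap} and Lemma \ref{lem:hardy}, $\cw(A)\leq C\int(f^r+\rho^{-2r}\varphi^r)\,dm\leq CJ(f)$. Lemma \ref{lem:dual} then gives $\cw(A)\leq C\capa_\psi(A)$.

Conversely, let $\nu$ be carried by $A$. Let $K\subset A_z$ be compact, let $\zeta$ be admissible for $\Capa(K)$, and put $\tilde\zeta=(\chi\zeta)\circ\Theta_z^{-1}$. On $\Theta_z(K)$ we have
\[
1\leq\tilde\zeta\leq p*|H\tilde\zeta|=p\,\Lambda(|H\tilde\zeta|/p)\leq C\Lambda(|H\tilde\zeta|).
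\]
We integrate against $\nu$ and apply \eqref{eq:dual} and H\"older's inequality. After optimizing over $\zeta$ and $K$, we get
\[
\nu(\Pi_z)\leq C\Big(p(z)\rho(z)^{d+2-2r}\Capa(A_z)\Big)^{1/r}\Big(\int_{\Pi_z^*}h_\nu^q\,dm\Big)^{1/q}.
\]
Now integrate against $\rho(z)^{-d-2}dz$. By \eqref{eq:overlap} and H\"older's inequality, $|\nu|\leq C\cw(A)^{1/r}I(\nu)^{1/q}\leq C'\cw(A)+I(\nu)$ when $I(\nu)$ is finite. Thus $\capa_\psi(A)\leq C'\cw(A)$.
\end{proof}

For $\beta=1$, the next result is the test of Dhersin and Le~Gall \cite{dlg98}.

\begin{corollary}
Let $0<\beta\leq1$, and let $\cg$ be the graph of the super-Brownian motion with branching mechanism $\lambda^{1+\beta}$ started from $\delta_0$. Let $\kappa:(0,\infty)\to[1,\infty)$ be nonincreasing. The probability that $\cg\cap E_T\subset\{(t,x);|x|<\sqrt t\,\kappa(t)\}$ for some $T>0$ is $1$ or $0$, according as
\[
\int_0^1\frac{dt}{t^{1+1/\beta}}\;\kappa(t)^{d+2/\beta}\,e^{-\kappa(t)^2/2}
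\]
is finite or infinite.
\end{corollary}

\begin{proof}
Let $A=\{(t,x)\in E;|x|\geq\sqrt t\,\kappa(t)\}$. Suppose that $z'=(t',x')\in A\cap\Pi_z$, and write $\rho'=\rho(z')$. Since $|x'|\rho'\leq t'$, we have $|x'|\sqrt{s/t'}\leq|x'|+\eps\rho'/2$ for $t'<s<t'+\eps\rho'^2$. As $\kappa$ is nonincreasing, $A$ contains the set
\[
\big\{(s,y);\ t'<s<t'+\eps\rho'^2,\ |y-x'|<\eps\rho',\ |y|>|x'|+\eps\rho'/2\big\}.
\]
For a small constant $\eps$, this set lies in $\Pi_z^*$ and has volume at least $c\rho(z)^{d+2}$. Therefore, whether $A_z$ is empty or not,
\[
{\rm vol}(A\cap\Pi_z)\leq\rho(z)^{d+2}\Capa(A_z)\leq C\,{\rm vol}(A\cap\Pi_z^*).
\]
By \eqref{eq:overlap},
\[
\cw(A)\asymp\int_A\rho^{-2r}\,dm\asymp\int_0^\infty t^{-r}\kappa(t)^{d+2r-2}e^{-\kappa(t)^2/2}\,dt ,
\]
and the last integral always converges at infinity. If it diverges, $(0,0)$ is G-regular for $A^c$ by Theorems \ref{th:reg} and \ref{th:wiener}. If it converges, then $u(A\cap E_T)\leq C\cw(A\cap E_T)\to0$ as $T\to0$, by dominated convergence.
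\end{proof}

\section{Appendix}

We prove Lemma \ref{lem:hardy} by Schur's test. Write $\xi=|x|^2/t$, so that $\rho^{-2}=(1+\xi)/t$. For a small $\alpha=\alpha(d,r)>0$, let
\[
\varphi_0=\sqrt t\,e^{\alpha\xi/2},\qquad f_0=t^{-1}(2/\alpha+\xi)\,\varphi_0\asymp\rho^{-2}\varphi_0,\qquad h_0=f_0^{\,r-1}.
\]
A direct computation gives
\[
H(p\varphi_0)=\frac{p\varphi_0}{2t}\big[1-\alpha d+\alpha(1-\alpha)\xi\big]\geq c\,pf_0 .
\]
Next, $h_0=t^{-(r-1)/2}F(\xi)$, where $k=F'/F=(r-1)\big(\frac\alpha2+\frac1{2/\alpha+\xi}\big)$. The function $k$ is decreasing and lies between $(r-1)\alpha/2$ and $(r-1)\alpha$. Hence $F''\leq k^2F$, and for $\alpha$ small
\[
-Lh_0\geq\frac{h_0}{t}\Big[\frac{r-1}2-dk+\xi k(1-2k)\Big]\geq c\,\rho^{-2}h_0 .
\]
A nonnegative supersolution of the forward or backward heat equation in $E$ dominates the potential of its source. So $\Lambda f_0\leq C\varphi_0$ and $G(\rho^{-2}h_0)\leq Ch_0$ on $E$. By H\"older's inequality,
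\[
(\rho^{-2}\Lambda f)^r\leq\rho^{-2r}(\Lambda f_0)^{r-1}\Lambda(f^r/h_0)\leq C\rho^{-2}h_0\,\Lambda(f^r/h_0).
\]
Integrating and using \eqref{eq:dual}, we conclude that
\[
\int(\rho^{-2}\Lambda f)^r\,dm\leq C\int\frac{f^r}{h_0}\,G(\rho^{-2}h_0)\,dm\leq C\int f^r\,dm .
\]
This proves the lemma.\qed

\end{document}
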